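# Short Proofs for Broadcasting Under Structural Restrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Telephone Broadcast, a message must spread from a source $s$ to all $n$ vertices of a graph $G$, and each informed vertex may call one neighbor per round. Egami et al. [MFCS 2025] proved that graphs of pathwidth $\mathrm{pw}$ require $\Omega(n^{1/(2\mathrm{pw}+2)})$ rounds, and deduced a polynomial-time $O(\mathrm{pw})$-approximation. We replace their proof by a short induction on the broadcast tree. It gives the stronger bound $n^{1/(2\mathrm{pw})}/\sqrt2$, whose exponent is optimal. We also give short proofs of two other central theorems of their paper. A single reduction shows NP-completeness for tree-depth 4, where two reductions previously gave tree-depth 6. One exchange argument supplies the structure needed for an FPT algorithm parameterized by vertex integrity, with the best known running time.

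## 1 Introduction

In the *telephone model*, a message starts at a vertex $s$ of a connected graph $G$ and spreads in rounds. During a round, every vertex that already holds the message may pass it to one neighbor. The least number of rounds that suffices to inform the whole graph is denoted by $b(G,s)$, and Telephone Broadcast is the problem of deciding whether $b(G,s)\le t$. Slater, Cockayne, and Hedetniemi [13] proved that it is NP-complete, and that it is solvable in polynomial time on trees.

Fomin, Fraigniaud, and Golovach [8] began the study of structural parameters for this problem, giving among other results an FPT algorithm for vertex cover number. Tale [15] then proved NP-completeness for treewidth 2. Aminian, Kamali, Seyed-Javadi, and Sumedha [1] did the same for pathwidth 2. They also showed that small pathwidth forces slow broadcasting, namely that $b(G,s)=\Omega(n^{4^{-(\mathrm{pw}+1)}})$.

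Our starting point is the paper of Egami et al. [5], who improved this estimate to

$$b(G,s)\ \ge\ \sqrt{\frac{(n/(\mathrm{pw}+1))^{1/(\mathrm{pw}+1)}}{2\,\mathrm{pw}}}. \tag{1}$$

Their proof passes to an interval supergraph of $G$ and repeatedly restricts the path decomposition to the interval of a long-lived vertex. It ends in three cases, each settled by a separate lower bound on $b(G,s)$. We know of no other proof of (1).

The same paper shows that the problem is NP-complete for tree-depth 6 and FPT parameterized by the vertex integrity $\mathrm{vi}$. Bonnet, Feghali, and Vasilakis [2] recently simplified the latter algorithm and reduced its parameter dependence to $2^{O(\mathrm{vi}^2\log \mathrm{vi})}$. Their proof still uses the two structural lemmas of [5].

**Our contribution.** We reprove these three theorems without using any lemma of [5] or [2]. Table 1 compares the statements. The remaining algorithms of [5] and its hardness result for cactus graphs are not treated here.

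| Parameter | Previous result | This paper | Reference |
|---|---|---|---|
| Tree-depth | NP-complete for $\mathrm{td}\le6$ [5] | NP-complete for $\mathrm{td}\le4$ | Theorem 1 |
| Vertex integrity | $2^{O(\mathrm{vi}^5)}n^{O(1)}$ [5], $2^{O(\mathrm{vi}^2\log\mathrm{vi})}n^{O(1)}$ [2] | Same time as [2] | Theorem 4 |
| Pathwidth | Bound (1) [5] | $b(G,s)\ge n^{1/(2\mathrm{pw})}/\sqrt2$ | Theorem 7 |
| Pathwidth | $O(\mathrm{pw})$-approximation [5] | Same ratio | Corollary 9 |

*Table 1: Overview of the results.*

Our main result is Theorem 7, which implies (1). The idea is to forget $G$ and keep only the tree along which the message travels. If the broadcast takes $t$ rounds, this tree has degree at most $t$, and its paths have at most $2t$ vertices. Deleting a suitable path lowers the pathwidth by one, so each unit of pathwidth accounts for a factor of at most $2t^2$ in the number of vertices.

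For tree-depth, we reduce directly from a numerical matching problem, avoiding the multi-source intermediate problem of [5]. For vertex integrity, we replace the structural lemmas of [5], and the five claims inside them, by Lemma 5. Sections 3, 4, and 5 can be read independently.

**Related work.** The tools we combine are known. Bounding the broadcast time by the degree and diameter of a spanning tree underlies Ravi's notion of *poise* [12]. Deleting a path that meets all bags is a classical technique for the pathwidth of trees; see Ellis, Sudborough, and Turner [7] and the *main paths* of Suderman [14].

Our reduction takes from [5], which builds on [15], its starting problem and its use of stars to occupy prescribed rounds. Our algorithm follows the plan of guessing a small part of the protocol and completing it by a matching. This plan is due to [8], and we use the form with templates and weighted matchings from [2]. Swaps of consecutive calls are also used in [5]. The simplification comes from applying them to a small set that is closed under taking parents.

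Among other recent results, Bringolf et al. [3] prove hardness for cycles sharing one vertex and for paths sharing both endpoints, and Kar et al. [11] study additive approximations. The $O(\mathrm{pw})$ ratio of [5] is the one reported for bounded pathwidth in the recent work of Kamali and Seyed-Javadi [10].

## 2 Preliminaries

We write $[x,y]$ for the set of integers from $x$ to $y$, and $[y]$ for $[1,y]$.

A *protocol with $t$ rounds* for $(G,s)$ gives every vertex $v\ne s$ a *parent* $\pi(v)\in N(v)$ and a *time* $\tau(v)\in[t]$. With $\tau(s)=0$, we require that $\tau(\pi(v))<\tau(v)$ and that vertices with the same parent have different times. We say that $\pi(v)$ *calls* $v$ in round $\tau(v)$. The edges $v\pi(v)$ form a spanning tree rooted at $s$, the *broadcast tree*. The number $b(G,s)$ is the least $t$ for which such a protocol exists.

A *path decomposition* is a sequence of nonempty vertex sets, called *bags*, such that the bags containing any given vertex form a nonempty interval and every edge lies in some bag. Its *width* is the largest bag size minus one. The *pathwidth* is the least width of a path decomposition.

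The *tree-depth* of a single vertex is 1. A larger connected graph has tree-depth at most $d$ if deleting some vertex leaves only components of tree-depth at most $d-1$. Neither pathwidth nor tree-depth increases when passing to a subgraph.

The *vertex integrity* of $G$ is the least $k$ for which some vertex set $S$ with $|S|\le k$ leaves only components of $G-S$ with at most $k-|S|$ vertices.

## 3 NP-hardness for Bounded Tree-depth

Hulett, Will, and Woeginger [9, Appendix] proved that the following problem is NP-complete. The input consists of pairwise distinct positive integers $a_i,b_i,c_i$ for $i\in[n]$, written in unary, with $\sum a_i+\sum b_i=\sum c_i$. The question is whether the $a$'s can be paired with the $b$'s so that the sums are $c_1,\dots,c_n$.

As in [5], we replace these numbers by $2a_i$, $2b_i+1$, and $2c_i+1$. A pair with an odd sum then automatically contains one number of each kind. Hence the next problem is NP-hard.

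> **Pair Sums**
> *Input:* A set $D$ of $2n$ positive integers and positive integers $c_1,\dots,c_n$, all in unary, with $\sum_{a\in D}a=\sum_i c_i$.
> *Question:* Can $D$ be partitioned into pairs with sums $c_1,\dots,c_n$?

The reduction rests on a trade-off. Each round by which the source delays a certain call passes one unit of work to a *hub*, and the $i$-th hub has time for only $c_i$ units.

**Theorem 1.** *Telephone Broadcast is NP-complete on graphs of tree-depth at most 4.*

*Proof.* A protocol is a certificate, so the problem is in NP. Given an instance of Pair Sums, let $m$ be its largest number and put $t=n+2m$.

To attach a *$d$-timer* to a vertex $v$ is to give $v$ a new neighbor with $t-d$ pendant leaves. The timer can be informed within $t$ rounds exactly when $v$ calls this neighbor by its *deadline*, round $d$.

The graph $G$ consists of the source $s$, an $(n+d)$-timer attached to $s$ for each $d\in[m]\setminus D$, and one gadget for each $i\in[n]$. Gadget $i$ contains:

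- a *hub* $x_i$ adjacent to $s$, with a $d$-timer for each $d\in[i+1,t-c_i]$;
- two *ports* adjacent to $s$, each with $m$ pendant leaves;
- for each port, $m$ *connectors*, adjacent only to that port and to $x_i$.

The construction takes polynomial time. Each gadget is a component of $G-s$. Deleting $s$ and then the hub of each gadget leaves only stars, so $G$ has tree-depth at most 4.

**Claim 2.** *If the required partition exists, then $b(G,s)\le t$.*

*Proof.* The source calls $x_i$ in round $i$, and every timer is called at its deadline. If $\{a,a'\}$ is the pair with sum $c_i$, the source calls the ports of gadget $i$ in rounds $n+a$ and $n+a'$. No two calls of $s$ share a round.

A port called in round $n+a$ has $2m-a$ rounds left, in which it calls its $m$ leaves and $m-a$ of its connectors. This leaves $a+a'=c_i$ connectors in gadget $i$, and $x_i$ calls them in the last $c_i$ rounds. ◁

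**Claim 3.** *If $b(G,s)\le t$, then the required partition exists.*

*Proof.* Fix a protocol with $t$ rounds. Its $(i+1)$-timer forces $x_i$ to be informed by round $i$, so $s$ calls into gadget $i$ by round $i$. By induction on $i$, the first such call takes place exactly in round $i$, and it therefore goes to $x_i$. The timers of $x_i$ now occupy all of its rounds in $[i+1,t-c_i]$. Thus $x_i$ calls at most $c_i$ connectors, all after round $t-c_i\ge n+m$.

A port has $m$ leaves, so it is informed by round $n+m$. This is too early for the message to arrive through the hub, so the port is called by $s$. Consequently, $s$ calls the $2n$ ports and its $m-2n$ timers in the $m$ rounds of $[n+1,n+m]$, one in each round. Let $n+a_i$ and $n+a_i'$ be the times of the ports of gadget $i$, and let $n+e_d$ be the round in which $s$ calls its $(n+d)$-timer. Then $e_d\le d$.

The port with time $n+a_i$ makes at most $2m-a_i$ calls, of which $m$ go to its leaves. It therefore leaves at least $a_i$ connectors to the hub. The same holds for the other port, so $a_i+a_i'\le c_i$. Summing up,

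$$\sum_{d\in[m]}d\;=\;\sum_{i\in[n]}(a_i+a_i')+\sum_{d\in[m]\setminus D}e_d\;\le\;\sum_{i\in[n]}c_i+\sum_{d\in[m]\setminus D}d\;=\;\sum_{d\in[m]}d .$$

Hence $e_d=d$ for all $d\in[m]\setminus D$, and $a_i+a_i'=c_i$ for all $i$. The first equalities show that the numbers $a_i,a_i'$ are exactly the elements of $D$. ◁

Claims 2 and 3 prove the theorem. ∎

## 4 FPT Algorithm Parameterized by Vertex Integrity

**Theorem 4.** *Telephone Broadcast can be solved in time $2^{O(\mathrm{vi}^2\log\mathrm{vi})}n^{O(1)}$.*

**Some definitions.** We may assume that $t<n$, since $n-1$ rounds always suffice. A set witnessing the vertex integrity can be found in time $O(\mathrm{vi}^{\mathrm{vi}+1}n)$ [4]. Adding $s$ to it gives a set $S\ni s$ with $|S|\le k$ and $|S|+|V(C)|\le k$ for every component $C$ of $G-S$, where $k=\mathrm{vi}+1$. In this section, *component* means component of $G-S$.

If one vertex of a component is informed by round $t-k$, the component can *finish on its own* by round $t$, informing one new vertex per round. A component is *simple* in a protocol if it calls no vertex of $S$ and receives exactly one call from $S$, in a round at most $t-k$. Finally, let

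$$W=\{j\in[0,t] : j<k^2\text{ or }j>t-k\},$$

so that $|W|\le k^2+k$.

### 4.1 A Normal Form for Protocols

**Lemma 5.** *If $b(G,s)\le t$, then there is a protocol with $t$ rounds in which*

1. *the non-simple components receive at most $2k^2$ calls from $S$ in total, and*
2. *every vertex outside the simple components has its time in $W$.*

*Proof.* Take any protocol with $t$ rounds. Let $X$ consist of $S$ and the vertices of all components that call a vertex of $S$. There are fewer than $|S|$ such components, so $|X|\le k^2$. The parent of every vertex of $X\setminus\{s\}$ lies in $X$.

Let $C$ be a component outside $X$ that receives a call by round $t-k$. Keep the first call into $C$, cancel all other calls to its vertices, and let it finish on its own. No vertex outside $C$ is affected, and $C$ becomes simple. Do this for all such components. Afterwards, the non-simple components outside $X$ are called only in the last $k$ rounds. They receive at most $k|S|\le k^2$ calls from $S$, and $X$ receives at most $k^2$ calls. This gives property 1, and also property 2 for the vertices outside $X$.

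Now suppose that some $v\in X\setminus\{s\}$ has time $j\le t-k$, while no vertex of $X$ has time $j-1$. The parent $u$ of $v$ lies in $X$, so it is informed before round $j-1$. In round $j-1$ it is either idle or calls into a simple component. Let $u$ call $v$ in round $j-1$ instead, and postpone its other call, if there is one, to round $j$. As $j\le t-k$, the simple component concerned can still finish on its own.

This exchange preserves $X$ and the properties obtained so far, and it decreases $\sum_{v\in X}\tau(v)$. Repeat it for as long as possible. At the end, the times at most $t-k$ that occur on $X$, if any, form an interval starting at 0. They are therefore smaller than $|X|\le k^2$, which gives property 2. ∎

### 4.2 The Algorithm

*Proof of Theorem 4.* A *template* consists of:

- a time $\tau(u)\in W$ for each $u\in S$, with $\tau(s)=0$;
- a parent in $S\cap N(u)$ for some of the vertices $u\in S\setminus\{s\}$;
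- a list of *roles* $(I_1,O_1),\dots,(I_r,O_r)$ with $\emptyset\ne I_i\subseteq S\times W$ and $\sum_i|I_i|\le 2k^2$, where the possibly empty sets $O_i$ partition the remaining vertices of $S\setminus\{s\}$.

A role describes a non-simple component: $I_i$ records who calls it and when, and $O_i$ records the vertices of $S$ that it calls.

A *slot* is a pair $(u,j)$ with $u\in S$ and $\tau(u)<j\le t$. It stands for the call of $u$ in round $j$. We keep a template only if its calls inside $S$ and the elements of $I_1,\dots,I_r$ are pairwise distinct slots. Any other slot with $j\le t-k$ is *free*.

A component $C$ *fits a free slot* $(u,j)$ if $u$ has a neighbor in $C$. It *fits a role* $(I,O)$ if we can choose times in $W$ and parents for its vertices, as well as parents in $C$ for the vertices of $O$, such that the resulting calls obey the rules of a protocol and those made from $S$ use only slots in $I$.

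For each template, form the bipartite graph in which every component is joined to the roles and free slots that it fits. The algorithm accepts if one of these graphs has a matching that covers all components and all roles.

**Correctness.** Suppose that $b(G,s)\le t$, and take a protocol from Lemma 5. It defines a template with one role for each non-simple component. Matching each non-simple component to its role, and each simple component to the slot in which it is called, gives the required matching.

Conversely, suppose that the matching exists. Take the template's calls inside $S$ and the calls witnessing that each component matched to a role fits it. Call every other component in its matched slot, and let it finish on its own. Each vertex other than $s$ now has exactly one parent, which is a neighbor with a smaller time. No vertex of $S$ makes two calls in one round, since the slots used are distinct. Neither does a vertex of a component, since all calls made by that component were chosen together. We have thus built a protocol with $t$ rounds.

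**Running time.** A template is specified by at most $2k^2$ triples $(u,j,i)$, together with a time and a parent or role index for each vertex of $S$. There are thus $k^{O(k^2)}$ templates. Whether a component fits a role is decided by trying $k^{O(k)}$ choices of times and parents.

To find the matching, give weight 2 to the edges at roles and weight 1 to all other edges. A matching covers all components and all roles exactly when its weight is $r$ plus the number of components, and no matching is heavier. A maximum-weight bipartite matching can be computed in polynomial time. ∎

## 5 Lower Bounds with Respect to Structural Parameters

We now turn to the main result. All that we need to know about broadcasting is the following observation.

**Observation 6.** *The broadcast tree of a protocol with $t\ge1$ rounds has maximum degree at most $t$, and each of its paths has at most $2t$ vertices.*

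*Proof.* The edges at a vertex are used in distinct rounds, which bounds the degree. Along a path, times increase strictly in both directions from the vertex closest to the root. Among the other vertices of the path, each time in $[2,t]$ therefore occurs at most twice. Time 1 occurs at most once in the whole tree. The path thus has at most $1+1+2(t-1)=2t$ vertices. ∎

**Theorem 7.** *Let $G$ be a connected graph with $n>1$ vertices and pathwidth $\mathrm{pw}$. For every source $s$,*

$$b(G,s)\ \ge\ \frac{n^{1/(2\mathrm{pw})}}{\sqrt2}.$$

*Proof.* Let $T$ be the broadcast tree of a protocol with $t=b(G,s)$ rounds. We show by induction on $p$ that every subtree $H$ of $T$ with pathwidth at most $p$ has at most $(2t^2)^p$ vertices. Taking $H=T$ and $p=\mathrm{pw}$ gives the theorem.

The statement is clear if $H$ is a single vertex, which covers the case $p=0$. Otherwise, fix a path decomposition of $H$ of width at most $p$. Choose a path $P$ in $H$ that has at least one edge and meets both the first and the last bag. Since $P$ is connected, the bags that meet it form an interval, so $P$ meets every bag. Each component of $H-V(P)$ therefore has pathwidth at most $p-1$, and hence at most $M=(2t^2)^{p-1}$ vertices.

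Each of these components is adjacent to $P$. By Observation 6, $P$ has at most $2t$ vertices, each with at most $t-1$ neighbors outside $P$. Hence

$$|V(H)|\ \le\ 2t\,\bigl(1+(t-1)M\bigr)\ \le\ 2t^2M\ =\ (2t^2)^p. \qquad ∎$$

Bound (1) is immediate from Theorem 7. In [5] it is derived from a statement about *standard* path decompositions, in which no bag is contained in an adjacent bag. That statement follows as well.

**Corollary 8.** *If a connected graph $G$ with $n>1$ vertices has a standard path decomposition of width $w$ with $\ell$ bags, then $b(G,s)\ge\sqrt{\ell^{1/(w+1)}/(2w)}$ for every source $s$.*

*Proof.* Each bag contains a vertex that lies in no earlier bag, so $\ell\le n$. Since $1\le\mathrm{pw}\le w$, Theorem 7 gives $b(G,s)^2\ge n^{1/w}/2\ge\ell^{1/(w+1)}/(2w)$. ∎

Like [1] and [5], we obtain an approximation guarantee from the polynomial-time algorithm of Elkin and Kortsarz [6]. On every instance with $b(G,s)\ge2$, that algorithm has approximation ratio $O(\log n/\log b(G,s))$.

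**Corollary 9.** *Telephone Broadcast has a polynomial-time $O(\mathrm{pw})$-approximation.*

*Proof.* Let $t=b(G,s)$. If $t\le1$, then $n\le2$ and the instance is trivial. Otherwise $n\le(2t^2)^{\mathrm{pw}}\le t^{3\mathrm{pw}}$, so $\log n/\log t\le3\,\mathrm{pw}$. ∎

The exponent in Theorem 7 cannot be improved for any value of the pathwidth.

**Proposition 10.** *For all $p,m\ge1$ there is a rooted tree of pathwidth at most $p$ with at least $m^{2p}$ vertices that can be informed from its root in $2pm$ rounds.*

*Proof.* Let $T_0$ be a single vertex. To build $T_p$, take a path $v_1\dots v_m$ rooted at $v_1$, and join each $v_i$ to the roots of $m$ new copies of $T_{p-1}$. Then $|V(T_p)|\ge m^2|V(T_{p-1})|$. Within $2m$ rounds we can inform the path and then the roots of all copies, after which the copies proceed in parallel.

For the pathwidth, list decompositions of the copies attached to $v_1,\dots,v_m$ in this order. Add $v_i$ to every bag of its own copies, and place the bag $\{v_i,v_{i+1}\}$ between consecutive groups. All three bounds follow by induction on $p$. ∎

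The same method also recovers the bound $b(G,s)\ge n^{1/\mathrm{td}}/\mathrm{td}$ of [5] for tree-depth. Deleting a vertex from a subtree of the broadcast tree leaves at most $t=b(G,s)$ components. By induction, a subtree of tree-depth at most $d$ has at most $1+t+\dots+t^{d-1}$ vertices. For $n>1$ this gives $n\le\mathrm{td}\cdot t^{\mathrm{td}-1}\le(\mathrm{td}\cdot t)^{\mathrm{td}}$.

## 6 Conclusion

We have given short proofs of three central results of [5], strengthening the pathwidth bound and the tree-depth hardness along the way. Two questions arise. First, connected graphs of tree-depth at most 2 are stars, so tree-depth 3 is the only case that Theorem 1 leaves undecided. Second, by Proposition 10, bounding $\log n/\log b(G,s)$ in terms of the pathwidth cannot give a ratio better than $O(\mathrm{pw})$. Can an algorithm that uses the path decomposition itself achieve a ratio of $o(\mathrm{pw})$?
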